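\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\cont}{\mathfrak c}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The Hopf property for fundamental groups of one-dimensional and planar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gulati and Sankaran asked whether every wild, connected, locally connected, one-dimensional separable metric space has a non-Hopfian fundamental group. We show that this is so for every completely metrizable such space, and for every planar Peano continuum, as soon as the space has one wild point. We then show that the answer in general is no: the Sierpi\'nski carpet has $2^{\cont}$ connected, locally path connected, everywhere wild subsets for which every surjective endomorphism of the fundamental group is inner.
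\end{abstract}

\section*{Introduction}

A group is Hopfian if each of its surjective endomorphisms is injective. A point of a space is wild if each of its neighborhoods contains an essential loop. The simplest space with a wild point is the Hawaiian earring. Its fundamental group is not Hopfian, as one sees by collapsing the largest circle.

Fundamental groups of one-dimensional and planar spaces resemble free groups in many ways. By work of Curtis and Fort \cite{cf}, Eda and Kawamura \cite{ek}, and Fischer and Zastrow \cite{fz}, they embed in inverse limits of free groups. In the presence of wild points they are also very rigid. In \cite{eda02}, Eda proved that a connected, locally path connected, one-dimensional metric space all of whose points are wild is determined up to homeomorphism by its fundamental group. In \cite{eda10}, he proved that homomorphisms between fundamental groups of one-dimensional Peano continua come from continuous maps, up to a change of base point. Conner and Kent \cite{ck} extended this to planar targets.

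In \cite{gs}, Gulati and Sankaran proved that the fundamental group is not Hopfian for the Sierpi\'nski carpet, the Sierpi\'nski gasket, the Menger curve, and the complement of a countable dense set in a surface. They asked whether the same holds for every connected, locally connected, one-dimensional separable metric space all of whose points are wild. We answer this question.

In Section \ref{sec:non}, we prove that the answer is yes for all complete spaces. This includes each of the spaces treated in \cite{gs}. No self-similarity or homogeneity is assumed, and one wild point is enough.

\medskip
\noindent\textbf{Theorem \ref{nonhopf}} \emph{Let $X$ be a connected, locally connected space which is either a one-dimensional Polish space or a locally compact subset of the plane. If $X$ has a wild point, then there are maps $f:X\to X$ and $\theta:X\to S^1$ and a fixed point $x_0$ of $f$ such that
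$(f_*,\theta_*):\pi_1(X,x_0)\to\pi_1(X,x_0)\times\mathbb Z$
is surjective. In particular, $\pi_1(X,x_0)$ is not Hopfian.}
\medskip

It follows that the fundamental group of a space in either class is Hopfian exactly when it is finitely generated (Corollary \ref{dichotomy}). The map $f$ collapses a small open set and then uses that set to reproduce every loop in a larger one. The closest earlier construction is due to Call, Kennedy, Kent, and Starr \cite{ckks}. They use a highly redundant space-filling curve to map an interval with circles attached $\pi_1$-surjectively onto a simply connected, locally simply connected Peano continuum with circles attached.

In Section \ref{sec:hopf}, we prove that completeness cannot be omitted. Hence the question as posed has a negative answer. Here $\cont$ is the cardinality of the continuum.

\medskip
\noindent\textbf{Theorem \ref{hopf}} \emph{There is a family of $2^{\cont}$ connected, locally path connected, one-dimensional subsets of the plane, each wild at every point, such that every surjective endomorphism of the fundamental group of a member is inner. In particular, these groups are Hopfian. Moreover, the fundamental group of one member is never a quotient of the fundamental group of another.}
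\medskip

The proof turns an epimorphism into a continuous map on a closed set of wild points. This technique comes from Eda \cite{eda02}; see Conner and Kent \cite{ck} for the planar version. We use winding numbers to show that this map is onto. We then exclude all such maps except the identity by the classical transfinite method for building rigid spaces, as in de Groot \cite{dg}. The resulting sets are not Borel, and we do not know whether there is a Borel example.

\section{Definitions}

A graph is a countable CW complex of dimension at most one, with the weak topology. All other spaces are separable and metrizable, and maps are continuous. A Polish space is a completely metrizable one. Recall that a locally connected Polish space is locally path connected. A Peano continuum is a compact, connected, locally connected space. A family of sets is \emph{discrete} if each point has a neighborhood meeting at most one of them.

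We write $\alpha*\beta$ for the concatenation of paths, $\overline\alpha$ for the reverse of a path, and $\simeq$ for homotopy relative to endpoints. Composition is written by juxtaposition.

Let $X$ be connected and locally path connected. A \emph{region} is a nonempty path connected open subset of $X$. An open set is \emph{tame} if every loop in it is null-homotopic in $X$. A point is \emph{wild} if it lies in no tame open set. The wild points form a closed set $w(X)$.

We will use the following two known theorems throughout.

\begin{thm}[Kuratowski, Dugundji \cite{dug}]\label{extend}
Let $A$ be a closed subset of a space $Z$ with $\dim Z\le1$, and let $T$ be a nonempty, connected, locally path connected metrizable space. Then every map $A\to T$ extends to $Z$.
\end{thm}

\begin{thm}[\cite{ek}, \cite{fz}; see \cite{bf}]\label{closed}
Let $X$ be one-dimensional or planar. If loops $\beta_n$ based at $x_0$ are all homotopic to $\beta$ and converge uniformly to $\beta'$, then $\beta'\simeq\beta$.
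\end{thm}

Indeed, \cite{ek} and \cite{fz} show that $\pi_1(X,x_0)$ injects into the first shape group. As noted in \cite{bf}, it is therefore Hausdorff as a quotient of the loop space, so homotopy classes are closed.

\begin{defn}
Let $G$ be a connected graph with base vertex $o$. The \emph{support} $\supp g$ of a map $g:X\to G$ is the closure of $g^{-1}(G\setminus\{o\})$. A region $V$ \emph{carries $G$ via $g$} if $\supp g\subset V$ and $g|_V$ is surjective on fundamental groups. For $m\in\{0,1,\dots,\infty\}$, let $R_m$ be the wedge of $m$ circles at $o$.
\end{defn}

If $V$ carries $G$ via $g$, then so does every larger region. Also, paths lift up to homotopy: if $a,b\in V$ and $\omega$ is a path from $g(a)$ to $g(b)$, then $g\mu\simeq\omega$ for some path $\mu$ in $V$ from $a$ to $b$. To see this, take any path in $V$ from $a$ to $b$ and correct it by a loop.

We will often use an elementary fact about the interval. If $K\subset\Omega\subset(0,1)$ with $K$ compact and $\Omega$ open, then there are finitely many disjoint closed intervals in $\Omega$ whose interiors cover $K$. We say that these intervals \emph{enclose $K$ in $\Omega$}.

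\begin{defn}
Let $\mathcal U$ be a countable family of regions, with repetitions allowed. Its \emph{intersection graph} $N$ has a vertex for each member and an edge for each pair of members which meet. Given $y\in U_0\in\mathcal U$, a \emph{realization} of $N$ is a map $\iota:N\to X$ which sends $U_0$ to $y$, each vertex $U$ into $U$, and each edge $UU'$ into $U\cup U'$.
\end{defn}

\begin{lem}\label{subdivide}
Every loop $\beta$ in $\bigcup\mathcal U$ based at $y$ is homotopic to a finite product
\[
\Bigl(\prod_l \iota\omega_l*\tau_l*\overline{\iota\omega_l}\Bigr)*\iota\omega .
\]
Here $\omega$ is a loop in $N$ at $U_0$, each $\omega_l$ is a path in $N$ from $U_0$ to a member $U_l$ which meets $\beta$, and $\tau_l$ is a loop in the union of $U_l$ and a member which meets $U_l$.
\end{lem}

\begin{proof}
Write $\beta=\beta_0*\dots*\beta_{r-1}$ with $\beta_l$ in a member $U_l$, starting with the given $U_0$, and put $U_r=U_0$. Let $c_l$ be a path in $U_l$ from $\iota(U_l)$ to $\beta_l(0)$, with $c_0$ and $c_r$ constant at $y$. Let $\sigma_l$ be the edge from $U_l$ to $U_{l+1}$, or a constant path if these vertices coincide. Take $\tau_l=c_l*\beta_l*\overline{c_{l+1}}*\overline{\iota\sigma_l}$, $\omega_l=\sigma_0*\dots*\sigma_{l-1}$, and $\omega=\omega_r$.
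\end{proof}

\section{Non-Hopfian fundamental groups}\label{sec:non}

Throughout this section, $X$ is connected and locally connected, $w(X)\neq\emptyset$, and either
\begin{itemize}
\item[(a)] $X$ is a one-dimensional Polish space, or
\item[(b)] $X$ is a locally compact subset of the plane.
\end{itemize}
In both cases we may fix a complete metric $d$ on $X$. Three lemmas which use the dimension or the planarity of $X$ directly are proved in the appendix.

\subsection{Maps onto graphs}

\begin{lem}\label{whisker}
Suppose that $V$ carries $G$. Let $x_i$, $i\in I$, be distinct points of $V$ forming a closed discrete subset of $X$, and let $\epsilon>0$. Form $G^+$ by attaching to $G$, for each $i$, an edge $e_i$ from $o$ to a new vertex $o_i$. Then $V$ carries $G^+$ via a map $g^+$ with the following property. There is a discrete family of regions $V_i\ni x_i$ such that $\overline{V_i}\subset V$, $\diam V_i<\epsilon$, and $g^+(V_i)=\{o_i\}$.
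\end{lem}

\begin{proof}
Let $V$ carry $G$ via $g$. Since $G$ is locally contractible, we can choose a discrete family of open sets $Q_i\ni x_i$ with $\overline{Q_i}\subset V$ and $g|_{Q_i}$ null-homotopic. Let $H_i:Q_i\times[0,1]\to G^+$ be a homotopy from $g|_{Q_i}$ to the constant map $o_i$. Choose $u_i:X\to[0,1]$ which equals $1$ near $x_i$ and vanishes outside a closed subset of $X$ contained in $Q_i$. Put $g^+(z)=H_i(z,u_i(z))$ on $Q_i$ and $g^+=g$ elsewhere.

By discreteness, $g^+$ is continuous, has support in $V$, and is homotopic to $g$ in $G^+$. Since $G$ is a deformation retract of $G^+$, the region $V$ carries $G^+$ via $g^+$. For $V_i$ take a small region about $x_i$ on which $u_i=1$.
\end{proof}

Applying this to one point and collapsing the new edge, we see that if $V$ carries $G$, then it does so via a map which equals $o$ near any prescribed point of $V$.

\begin{lem}\label{finitewedge}
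A region which meets $w(X)$ carries $R_m$ for every finite $m$.
\end{lem}

\begin{proof}
The case $m=0$ is trivial and the case $m=1$ is Lemma \ref{onecircle}. Let $x\in V\cap w(X)$ and suppose that $V$ carries $R_m$ via $g$. We may assume that $g=o$ on a region $W$ with $x\in W\subset V$. Let $W$ carry $R_1$ via $\theta$, with $x\notin\supp\theta$. Define $g':X\to R_m\vee R_1$ to be $\theta$ on $W$ and $g$ elsewhere. This map is continuous and has support in $V$.

The group $g'_*\pi_1(V,x)$ contains $\pi_1(R_1)$. Given a loop $\alpha$ in $V$ at $x$, enclose $\alpha^{-1}(\supp\theta)$ in $\alpha^{-1}(W)\cap(0,1)$. On each of the resulting intervals, replace $\alpha$ by a path in $W$ with the same endpoints whose image under $\theta$ is null-homotopic. The new loop $\alpha'$ satisfies $g'\alpha'\simeq g\alpha$. Hence $g'_*\pi_1(V,x)$ also contains $\pi_1(R_m)$.
\end{proof}

\subsection{Choosing a region}

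Consider the following properties of a region $V$.
\begin{itemize}
\item[(P1)] $V$ contains at least two wild points.
\item[(P2)] $V$ contains an infinite set of wild points which is closed and discrete in $X$.
\item[(P3)] $V$ carries $R_\infty$.
\end{itemize}
Each of them passes to larger regions. Start with a region other than $X$ which meets $w(X)$, and which in case (b) has compact closure. If some subregion meeting $w(X)$ has fewer of the three properties, pass to it. After at most three steps we reach a region $O\neq X$ which meets $w(X)$ and satisfies:
\begin{quote}
every region $V\subset O$ which meets $w(X)$ has exactly the same properties among (P1)--(P3) as $O$.
\end{quote}
We fix $O$ for the rest of the section. A set is \emph{well inside} $O$ if it has positive distance from $X\setminus O$.

\begin{defn}
Let $I$ be a countable set, possibly empty, and let $m\le\infty$. Write $G(I,m)$ for the graph $R_m$ with an edge $e_i$ attached from $o$ to a new vertex $o_i$ for each $i\in I$. This graph is \emph{allowed} if
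\begin{itemize}
\item $|I|\le1$ in case $O$ fails (P1),
\item $I$ is finite in case $O$ fails (P2), and
\item $m$ is finite in case $O$ fails (P3).
\end{itemize}
\end{defn}

The next two propositions are the reason for this choice of $O$. Every small region about a wild point maps onto every allowed graph, while allowed graphs suffice to generate the loops of a region, apart from small loops.

\begin{prop}\label{source}
Let $V\subset O$ be a region meeting $w(X)$, let $G(I,m)$ be allowed, and let $\epsilon>0$. Then $V$ carries $G(I,m)$ via a map $g$ for which there is a discrete family of regions $V_i\subset V$, $i\in I$, each meeting $w(X)$, with $\diam V_i<\epsilon$ and $g(V_i)=\{o_i\}$.
\end{prop}

\begin{proof}
The region $V$ carries $R_m$, by Lemma \ref{finitewedge} if $m$ is finite and by (P3) otherwise. By Lemma \ref{whisker}, it remains to find $|I|$ wild points in $V$ which form a closed discrete set. This is clear if $|I|\le1$, and it is (P2) if $I$ is infinite. In the remaining case (P1) holds for every subregion of $V$ meeting $w(X)$. Then $V\cap w(X)$ has no isolated point, so it is infinite.
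\end{proof}

\begin{prop}\label{target}
Let $B$ be a region well inside $O$, let $y\in B$, and let $\epsilon>0$. Then there are an allowed graph $G=G(I,m)$, a map $j:(G,o)\to(X,y)$, and regions $B_i\ni j(o_i)$, $i\in I$, such that:
\begin{enumerate}
\item each $B_i$ is well inside $O$ and has diameter less than $\epsilon$;
\item $j(G)$ lies in the $\epsilon$-neighborhood of $B$;
\item every loop in $B$ at $y$ is homotopic in $X$ to a finite product of loops of the forms
\begin{equation}\label{factors}
j\omega\qquad\text{and}\qquad je_i*\lambda*\overline{je_i},
\end{equation}
where $\omega$ is a loop in $R_m$ at $o$ and $\lambda$ is a loop in $B_i$ at $j(o_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the $\epsilon$-neighborhood of $B$ lies in $O$. Put $\delta=\epsilon/4$ and $K=w(X)\cap\overline B$. If $O$ fails (P1), then $K$ has at most one point. If $O$ fails (P2), then every infinite subset of $K$ has an accumulation point, so $K$ is compact. Hence $K$ can be covered by regions $W_i$, $i\in I$, each meeting $K$ and of diameter less than $\delta$, where $I$ satisfies the conditions for an allowed graph. Each $W_i$ meets $B$, so $C=B\cup\bigcup_iW_i$ is a region.

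Let $\mathcal W$ be the open cover of $X$ consisting of the sets $W_i$, the set $X\setminus\overline B$, and all tame open sets. Choose a countable family $\mathcal U$ of regions covering $C$, each meeting $C$ and of diameter less than $\delta$, such that the union of any two members which meet (or coincide) lies in a member of $\mathcal W$. Its intersection graph $N$ is connected. Let $m$ be the rank of $\pi_1(N)$.

In case (b), $\overline C$ is compact, so we can take $\mathcal U$ finite, and then $m$ is finite. In case (a), Lemma \ref{nerve} lets us choose $\mathcal U$ so that $\bigcup\mathcal U$ carries $R_m$. Since $\bigcup\mathcal U$ lies in the $2\delta$-neighborhood of $B$, it lies in $O$. Thus $m=\infty$ can occur only when $O$ has (P3). In both cases $G=G(I,m)$ is allowed.

Fix a member $U_0\ni y$ and a realization $\iota$ of $N$. Let $B_i$ be the union of the members which meet $W_i$, and let $N_i$ be the subgraph which they span. Then $N_i$ is connected, $B_i$ is a region of diameter at most $3\delta$, and $B_i\supset W_i\cup\iota(N_i)$. Choose a path $\eta_i$ in $N$ from $U_0$ to a vertex of $N_i$. Let $j$ send $e_i$ to $\iota\eta_i$, and let it send the circles of $R_m$ to the images under $\iota$ of loops forming a free basis of $\pi_1(N,U_0)$. Then (1) and (2) hold, and $\iota\nu$ is homotopic to a loop of the first form in \eqref{factors} for every loop $\nu$ in $N$ at $U_0$.

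To prove (3), apply Lemma \ref{subdivide} to a loop in $B$ and consider a factor $\iota\omega_l*\tau_l*\overline{\iota\omega_l}$. Some member of $\mathcal W$ contains both $U_l$ and $\tau_l$. Since $U_l$ meets $B$, this member is tame or is one of the $W_i$. If it is tame, the factor is null-homotopic. If it is $W_i$, then $U_l$ is a vertex of $N_i$. Choose a path $\zeta$ in $N_i$ from $\eta_i(1)$ to $U_l$, and put
\[
\nu=\omega_l*\overline\zeta*\overline{\eta_i},\qquad \lambda=\iota\zeta*\tau_l*\overline{\iota\zeta}.
\]
Then $\lambda$ lies in $B_i$, and the factor is homotopic to $\iota\nu*(je_i*\lambda*\overline{je_i})*\overline{\iota\nu}$.
\end{proof}

\subsection{Construction of the map}

Fix a wild point $x\in O$, a base point $x_0\notin O$, and a region $B_\emptyset\ni x$ which is well inside $O$ and has diameter less than $1$. By Lemma \ref{collapse}, there are a closed set $C_0\subset B_\emptyset$ and a map $f_0:X\to X$ such that $f_0$ is the identity off $C_0$, $f_0(B_\emptyset)\subset B_\emptyset$, and $f_0$ is constant near $x$. Let $B_\emptyset$ carry $R_1=S^1$ via a map $\theta$ which is constant near $x$. Choose a region $V_\emptyset$ with $x\in V_\emptyset\subset B_\emptyset$ on which both $f_0$ and $\theta$ are constant. Put $y_\emptyset=f_0(x)$ and $T_0=\{\emptyset\}$.

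We will inductively define countable sets $T_n$, maps $f_n:X\to X$, and, for $s\in T_n$, regions $V_s,B_s$ and points $y_s\in B_s$ such that:
\begin{itemize}
\item the sets $V_s$, $s\in T_n$, form a discrete family, lie in $V_\emptyset$, and meet $w(X)$;
\item $B_s$ is well inside $O$, and $V_s$ and $B_s$ have diameter less than $2^{-n}$;
\item $f_n(V_s)=\{y_s\}$.
\end{itemize}
Suppose that level $n$ has been defined, and let $s\in T_n$. Apply Proposition \ref{target} to $B_s$ and $y_s$ with $\epsilon=2^{-n-1}$. This gives an allowed graph $G_s=G(I_s,m_s)$, a map $j_s:G_s\to X$, and regions $B_{si}$. Then apply Proposition \ref{source} to $V_s$ and $G_s$ with the same $\epsilon$. This gives $g_s:X\to G_s$ and regions $V_{si}$. Put $T_{n+1}=\{si\mid s\in T_n,\ i\in I_s\}$, $y_{si}=j_s(o_i)$, and
\[
f_{n+1}=\begin{cases}j_sg_s&\text{on }V_s,\ s\in T_n,\\ f_n&\text{elsewhere.}\end{cases}
\]
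By discreteness, $F_n=\bigcup_{s\in T_n}\supp g_s$ is closed. The function $f_{n+1}$ agrees with $f_n$ off $F_n$ and is continuous on each $V_s$, so it is continuous. The three conditions hold at level $n+1$.

On $V_s$, the map $f_{n+1}$ takes values within $2^{-n-1}$ of $B_s$. Hence $d(f_n,f_{n+1})\le2^{1-n}$. Since $X$ is complete, the maps $f_n$ converge uniformly to a map $f:X\to X$, and $f(x_0)=x_0$.

\subsection{Lifting loops}

\begin{defn}
Two loops $\alpha,\beta$ based at $x_0$ form an \emph{$n$-pair} $(\alpha,\beta)$ if $\beta=f_n\alpha$ outside finitely many disjoint closed intervals $J\subset(0,1)$, for each of which there is an $s\in T_n$ with $\alpha(J)\subset V_s$ and $\beta(J)\subset B_s$. We call these intervals \emph{exceptional}.
\end{defn}

On an exceptional interval, $f_n\alpha$ is constant at $y_s$ and $\beta$ is a loop in $B_s$ at $y_s$. In particular $d(\beta,f_n\alpha)\le2^{-n}$.

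\begin{lem}\label{step}
For every $n$-pair $(\alpha,\beta)$ there is an $(n+1)$-pair $(\alpha',\beta')$ with $\beta'\simeq\beta$ such that, for each $t$, either $\alpha'(t)=\alpha(t)$ or both points lie in the same set $V_s$, $s\in T_n$.
\end{lem}

\begin{proof}
The union of $\alpha^{-1}(F_n)$ and the exceptional intervals is compact. Enclose it in $\alpha^{-1}(\bigcup_{s\in T_n}V_s)$ by intervals $L$. Outside their interiors we have $\beta=f_n\alpha=f_{n+1}\alpha$, and there we change nothing.

Fix one interval $L$. It is mapped by $\alpha$ into a single $V_s$, and $\beta|_L$ is a loop in $B_s$ at $y_s$. The endpoints $a,b$ of $\alpha|_L$ are not in $F_n$, so $g_s(a)=g_s(b)=o$. By Proposition \ref{target}, $\beta|_L$ is homotopic to a finite product of loops as in \eqref{factors}. We define $\alpha'$ and $\beta'$ on consecutive subintervals of $L$, one for each factor and one more at the end.
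\begin{itemize}
\item For a factor $j_s\omega$, choose a loop $\mu$ in $V_s$ at $a$ with $g_s\mu\simeq\omega$. Let $\alpha'$ follow $\mu$ and let $\beta'$ follow $f_{n+1}\mu$.
\item For a factor $j_se_i*\lambda*\overline{j_se_i}$, choose a path $\mu$ in $V_s$ from $a$ to a point of $V_{si}$ with $g_s\mu\simeq e_i$. Let $\alpha'$ follow $\mu$, pause, and return along $\overline\mu$. Let $\beta'$ follow $\lambda$ during the pause and $f_{n+1}\alpha'$ otherwise.
\item At the end, let $\alpha'$ follow a path in $V_s$ from $a$ to $b$ whose image under $g_s$ is null-homotopic, and let $\beta'=f_{n+1}\alpha'$.
\end{itemize}
Since $f_{n+1}=j_sg_s$ on $V_s$, we have $\beta'|_L\simeq\beta|_L$. After doing this for every $L$, we obtain an $(n+1)$-pair whose exceptional intervals are the pauses.
\end{proof}

\begin{prop}\label{limit}
For every $0$-pair $(\alpha_0,\beta_0)$ there is a loop $\alpha$ at $x_0$ with $f\alpha\simeq\beta_0$ and $\theta\alpha=\theta\alpha_0$.
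\end{prop}

\begin{proof}
Repeated use of Lemma \ref{step} gives $n$-pairs $(\alpha_n,\beta_n)$ with $\beta_n\simeq\beta_0$ and $d(\alpha_n,\alpha_{n+1})\le2^{-n}$. By completeness, the loops $\alpha_n$ converge uniformly to a loop $\alpha$. All changes to $\alpha_0$ take place inside $V_\emptyset$, where $\theta$ is constant. Thus $\theta\alpha_n=\theta\alpha_0$ for all $n$, and so $\theta\alpha=\theta\alpha_0$.

Since $f_n\to f$ and $\alpha_n\to\alpha$ uniformly, $f_n\alpha_n\to f\alpha$ uniformly. As $d(\beta_n,f_n\alpha_n)\le2^{-n}$, also $\beta_n\to f\alpha$ uniformly. Theorem \ref{closed} gives $f\alpha\simeq\beta_0$.
\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{nonhopf}
Let $X$ be a connected, locally connected space which is either a one-dimensional Polish space or a locally compact subset of the plane. If $X$ has a wild point, then there are maps $f:X\to X$ and $\theta:X\to S^1$ and a fixed point $x_0$ of $f$ such that
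$(f_*,\theta_*):\pi_1(X,x_0)\to\pi_1(X,x_0)\times\mathbb Z$
is surjective. In particular, $\pi_1(X,x_0)$ is not Hopfian.
\end{thm}

\begin{proof}
Let $\beta$ be a loop at $x_0$ and let $k\in\mathbb Z$. By Proposition \ref{limit}, it suffices to find a $0$-pair $(\alpha_0,\beta_0)$ with $\beta_0\simeq\beta$ and $\deg\theta\alpha_0=k$.

After a homotopy, $\beta$ passes through $x$. Enclose $\beta^{-1}(C_0\cup\{x\})$ in $\beta^{-1}(B_\emptyset)$ by intervals $L$; there is at least one. Outside their interiors $f_0\beta=\beta$, and there we put $\alpha_0=\beta_0=\beta$. If $\beta|_L$ runs from $a$ to $b$, choose paths $\mu_1$ from $a$ to $x$ and $\mu_2$ from $x$ to $b$, both in $B_\emptyset$. Since $f_0$ fixes $a$ and $b$,
\[
\lambda=\overline{f_0\mu_1}*\beta|_L*\overline{f_0\mu_2}
\]
is a loop in $B_\emptyset$ at $y_\emptyset$. On $L$, let $\alpha_0$ follow $\mu_1$, pause at $x$, and follow $\mu_2$, while $\beta_0$ follows $f_0\mu_1$, $\lambda$, and $f_0\mu_2$. Then $(\alpha_0,\beta_0)$ is a $0$-pair and $\beta_0\simeq\beta$.

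This works for any choice of the paths $\mu_1$. Since $B_\emptyset$ carries $S^1$ via $\theta$, we can alter one of them by a loop in $B_\emptyset$ so that $\deg\theta\alpha_0=k$.

Thus $(f_*,\theta_*)$ is surjective. It follows that $f_*$ is surjective, and a preimage of the pair consisting of the identity and $1\in\mathbb Z$ is a nontrivial element of its kernel.
\end{proof}

\begin{cor}\label{dichotomy}
Let $X$ be a connected, locally connected space which is either a one-dimensional Polish space or a locally compact subset of the plane. Then $\pi_1(X)$ is Hopfian if and only if it is finitely generated.
\end{cor}

\begin{proof}
If $X$ has a wild point, then $\pi_1(X)$ is not Hopfian. Iterating Theorem \ref{nonhopf} shows that it maps onto $\mathbb Z^n$ for every $n$, so it is not finitely generated. If $X$ has no wild point, then $\pi_1(X)$ is free, by Cannon and Conner \cite{cc} in the one-dimensional case and by Conner and Lamoreaux \cite{cl} in the planar case. A free group is Hopfian exactly when its rank is finite.
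\end{proof}

\section{Hopfian fundamental groups}\label{sec:hopf}

Let $\Sigma\subset[0,1]^2$ be the standard Sierpi\'nski carpet. By a \emph{square of level $n$} we mean one of the $8^n$ closed squares which remain at stage $n$ of its construction. The center of such a square is not in $\Sigma$. Let $S\subset\Sigma$ be the union of the boundaries of the squares of all levels.

\begin{defn}
A set $Y$ is \emph{full} if $S\subset Y\subset\Sigma$.
\end{defn}

\begin{lem}\label{full}
A full set $Y$ is one-dimensional, connected, locally path connected, and wild at every point. For every square $Q$, the set $Y\cap Q$ is path connected.
\end{lem}

\begin{proof}
The set $Y$ lies in $\Sigma$ and contains an arc, so it is one-dimensional. Let $Q$ have level $n$ and let $b\in Y\cap Q$. There are squares $Q=Q_n\supset Q_{n+1}\supset\cdots$ containing $b$, with $Q_k$ of level $k$. Each $\partial Q_{k+1}$ meets $\partial Q_k$. Concatenating arcs of these boundaries gives a path in $Y\cap Q$ from $\partial Q$ to $b$. So $Y\cap Q$ is path connected.

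The union of the squares of level $n$ containing $b$ therefore meets $Y$ in a path connected neighborhood of $b$. Finally, $\partial Q_k$ is essential in $Y$, since it winds around the center of $Q_k$.
\end{proof}

\subsection{From epimorphisms to continuous surjections}

We will use the following theorem of Eda.

\begin{thm}[{Eda \cite[Theorem 1.2]{eda10}}]\label{eda}
Let $P$ be a one-dimensional Peano continuum and $Y$ a one-dimensional metric space. For every homomorphism $\psi:\pi_1(P,x_0)\to\pi_1(Y,y_0)$ there are a map $F:P\to Y$ and a path $q$ in $Y$ from $y_0$ to $F(x_0)$ such that $\psi([\alpha])=[q*F\alpha*\overline q]$ for every loop $\alpha$ in $P$ at $x_0$.
\end{thm}

Fix full sets $X$ and $Y$ and a homomorphism $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$. A loop $\gamma$ in $X$, with any base point, determines a conjugacy class in $\pi_1(X,x_0)$. Applying $\phi$ gives a free homotopy class in $Y$, which we denote by $\phi\langle\gamma\rangle$.

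For each nondegenerate Peano continuum $P$ with $x_0\in P\subset X$, apply Theorem \ref{eda} to the composite $\pi_1(P,x_0)\to\pi_1(X,x_0)\to\pi_1(Y,y_0)$. Call the resulting map $F_P$ and the resulting path $q_P$. Then $F_P\gamma$ represents $\phi\langle\gamma\rangle$ for every loop $\gamma$ in $P$.

\begin{defn}
A \emph{$\phi$-sequence at $a$} is a sequence of loops $\gamma_n$ based at $a$, with diameters tending to $0$, such that every $\phi\langle\gamma_n\rangle$ is nontrivial. Let $A_\phi$ be the set of points at which there is a $\phi$-sequence. A Peano continuum $P$ with $x_0\in P\subset X$ \emph{sees} $a$ if it contains a $\phi$-sequence at $a$.
\end{defn}

The set $A_\phi$ is closed in $X$, because a small loop near $a$ can be joined to $a$ by a small path.

\begin{lem}\label{sees}
If a Peano continuum $P_0\subset X$ contains points $a_1,a_2,\ldots\in A_\phi$, then some Peano continuum $P\supset P_0$ in $X$ sees all of them.
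\end{lem}

\begin{proof}
Choose a $\phi$-sequence at $a_k$ whose images have a union $E_k$ of diameter less than $1/k$. Each $E_k$ is a Peano continuum. Let $P$ be the union of $P_0$, the sets $E_k$, and a path from $P_0$ to $x_0$. The union of a Peano continuum with a null sequence of Peano continua meeting it is again a Peano continuum.
\end{proof}

The next lemma is a version of the correspondence between wild points used in \cite{eda02} and \cite{ck}.

\begin{lem}\label{pointmap}
There is a continuous map $h_\phi:A_\phi\to Y$ such that $h_\phi(a)=F_P(a)$ whenever $P$ sees $a$.
\end{lem}

\begin{proof}
Suppose that $P\subset P'$ and that $P$ contains a $\phi$-sequence $\gamma_n$ at $a$. The loops $F_P\gamma_n$ and $F_{P'}\gamma_n$ are essential and freely homotopic, so their images meet by Lemma \ref{meet}. Letting $n\to\infty$ gives $F_P(a)=F_{P'}(a)$. Any two Peano continua which see $a$ can be compared with their union, so $h_\phi$ is well defined.

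Let $a_k\to a$ in $A_\phi$. Since $X$ is connected and locally path connected, some path in $X$ passes through $a$ and all the $a_k$. By Lemma \ref{sees}, one Peano continuum $P$ sees all these points. Then $h_\phi(a_k)=F_P(a_k)\to F_P(a)=h_\phi(a)$.
\end{proof}

\begin{prop}\label{onto}
If $\phi$ is surjective, then $h_\phi(A_\phi)=Y$.
\end{prop}

\begin{proof}
Suppose that $b\in Y\setminus h_\phi(A_\phi)$. Choose squares $Q_0\supset Q_1\supset\cdots$ containing $b$, with $Q_n$ of level $n$, and let $p_n$ be the center of $Q_n$. Let $\Lambda$ be the quotient of $\mathbb Z^{\mathbb N}$ by the countable subgroup of eventually constant sequences. The winding numbers about $p_0,p_1,\dots$ define a homomorphism
\[
\wind:\pi_1(Y,y_0)\to\Lambda,
\]
which is also defined on free homotopy classes. If a loop misses $b$, then almost all $p_n$ lie in the same complementary component of the loop as $b$. So $\wind$ vanishes on such a loop.

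We claim that $\wind$ has uncountable image. Let $\ell_n$ be a loop in $Y\cap Q_n$ which runs from $b$ to $\partial Q_n$, goes once counterclockwise around $\partial Q_n$, and returns the same way. For $M\subset\mathbb N$, concatenate the loops $\ell_n$, $n\in M$, in increasing order. The part of this loop with $n>m$ lies in the convex set $Q_{m+1}$, which misses $p_m$. Hence its winding number about $p_m$ is $|M\cap\{0,\dots,m\}|$. Distinct sets $M$ give distinct sequences, and the claim follows.

Next, every $a\in X$ has a neighborhood in which all loops $\gamma$ satisfy $\wind\phi\langle\gamma\rangle=0$. Otherwise, local path connectedness gives loops $\gamma_n$ at $a$, with diameters tending to $0$, such that $\wind\phi\langle\gamma_n\rangle\ne0$. They form a $\phi$-sequence, so $a\in A_\phi$. If $P$ is a Peano continuum containing them and $x_0$, then the loops $F_P\gamma_n$ converge to $h_\phi(a)\neq b$. They eventually miss $b$, a contradiction.

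We can therefore cover $X$ by a countable family of regions such that $\wind\phi\langle\gamma\rangle=0$ for every loop $\gamma$ in the union of two members which meet. Let $N$ be the intersection graph of this family. By Lemma \ref{subdivide}, the image of $\wind\circ\phi$ is a quotient of the countable group $\pi_1(N)$. Hence $\phi$ is not surjective.
\end{proof}

\begin{prop}\label{inner}
Suppose that $(X,x_0)=(Y,y_0)$, that $A_\phi=X$, and that $h_\phi$ is the identity. Then $\phi$ is an inner automorphism.
\end{prop}

\begin{proof}
Let $P_0$ be the union of the images of finitely many loops at $x_0$. By Lemma \ref{sees}, some $P\supset P_0$ sees a countable dense subset of $P_0$. Then $F_P$ is the identity on $P_0$. So $q_P$ is a loop, and $\phi$ agrees with conjugation by $[q_P]$ on the classes of the given loops. Thus $\phi$ agrees with an inner automorphism on each finite set.

The group $\pi_1(X,x_0)$ is locally free \cite{fz}. It is not abelian, since by Theorem \ref{extend} the space $X$ retracts onto a finite connected graph of rank two in $S$. Fix two elements which do not commute. In a locally free group, only the identity commutes with both. Hence the conjugating element is the same for all finite sets containing these two elements, and $\phi$ is inner.
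\end{proof}

\subsection{Rigid subsets of the carpet}

\begin{lem}\label{rigid}
There are distinct full sets $Y_E$, indexed by the subsets $E$ of $\cont$, with the following property. If $A$ is closed in $Y_E$ and $h:A\to Y_{E'}$ is a continuous surjection, then $E=E'$, $A=Y_E$, and $h$ is the identity.
\end{lem}

\begin{proof}
The set $S$ is a countable union of segments, each nowhere dense in $\Sigma$. So $Z=\Sigma\setminus S$ is a dense $G_\delta$ subset of $\Sigma$, and every nonempty open subset of $Z$ contains $\cont$ disjoint Cantor sets. For a map $\psi:D\to\Sigma$ on a $G_\delta$ set $D\subset\Sigma$, put
\[
M(\psi)=Z\cap\{\psi(z)\mid z\in D\cap Z,\ \psi(z)\neq z\}.
\]
There are only $\cont$ such maps. List those with $|M(\psi)|=\cont$ as $\psi_\xi:D_\xi\to\Sigma$, $\xi<\cont$, allowing repetitions. List the Cantor sets in $Z$ as $C_\xi$, $\xi<\cont$.

By transfinite recursion, choose at stage $\xi$ five distinct points of $Z$ which have not been chosen before:
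\[
u_\xi\in D_\xi,\qquad v_\xi=\psi_\xi(u_\xi),\qquad c_\xi,c'_\xi\in C_\xi,\qquad r_\xi .
\]
To see that this is possible, fix for each $v\in M(\psi_\xi)$ a preimage $u(v)\in D_\xi\cap Z$ different from $v$. The function $v\mapsto u(v)$ is injective, and fewer than $\cont$ points have been used. So for some $v$ neither $v$ nor $u(v)$ has been used. The other three points are chosen from sets of size $\cont$. Define
\[
Y_E=S\cup\{u_\xi,c_\xi\mid\xi<\cont\}\cup\{r_\xi\mid\xi\in E\}.
\]
No $Y_E$ contains a point $v_\xi$ or $c'_\xi$. In particular, $Y_E\cap Z$ contains no Cantor set, although it has $\cont$ points in every nonempty open subset of $\Sigma$.

Let $h:A\to Y_{E'}$ be as in the statement. By Kuratowski's extension theorem \cite[Theorem 3.8]{kec}, $h$ extends to a map $\psi:D\to\Sigma$ on a $G_\delta$ set $D$ lying between $A$ and its closure in $\Sigma$. Since $A$ is closed in $Y_E$, we have $D\cap Y_E=A$. If $\psi$ were some $\psi_\xi$, then $u_\xi\in A$ and $v_\xi=h(u_\xi)\in Y_{E'}$, which is false. Therefore $|M(\psi)|<\cont$.

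The set $A\cap S$ is closed in $S$, so it is $\sigma$-compact. Hence $h(A\cap S)\cap Z$ is a Borel set which contains no Cantor set, and so it is countable.

Since $h$ is onto, every point of $Y_{E'}\cap Z$ lies in $h(A\cap S)$, lies in $M(\psi)$, or is a fixed point of $h$. Fewer than $\cont$ points are of the first two kinds. Thus the fixed points of $h$ are dense in $\Sigma$. They form a closed subset of $A$, and hence of $Y_E$. So $A=Y_E$ and $h$ fixes every point. Surjectivity now gives $Y_E=Y_{E'}$, that is, $E=E'$.
\end{proof}

The second main theorem now follows.

\begin{thm}\label{hopf}
There is a family of $2^{\cont}$ connected, locally path connected, one-dimensional subsets of the plane, each wild at every point, such that every surjective endomorphism of the fundamental group of a member is inner. In particular, these groups are Hopfian. Moreover, the fundamental group of one member is never a quotient of the fundamental group of another.
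\end{thm}

\begin{proof}
Take the sets $Y_E$ of Lemma \ref{rigid}, with a common base point in $S$. They have the stated topological properties by Lemma \ref{full}. Let $\phi:\pi_1(Y_E)\to\pi_1(Y_{E'})$ be surjective. By Lemma \ref{pointmap} and Proposition \ref{onto}, $h_\phi$ is a continuous surjection from the closed set $A_\phi\subset Y_E$ onto $Y_{E'}$. By Lemma \ref{rigid}, $E=E'$, $A_\phi=Y_E$, and $h_\phi$ is the identity. By Proposition \ref{inner}, $\phi$ is inner.
\end{proof}

\renewcommand{\thethm}{A\arabic{thm}}
\setcounter{thm}{0}
\section*{APPENDIX}

In the first two lemmas, $X$ is as in Section \ref{sec:non}. In case (b), a wild point $x$ is not an interior point of $X$ in the plane. Hence there are arbitrarily small closed round disks $D$ centered at $x$ with $\partial D\not\subset X$.

\begin{lem}\label{onecircle}
A region $V$ which contains a wild point $x$ carries $R_1=S^1$.
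\end{lem}

\begin{proof}
In case (a), the image of an essential loop in $V$ is a Peano continuum which is not a dendrite, because dendrites are contractible. So $V$ contains a simple closed curve $\gamma$. Choose an open set $V'$ with $\gamma\subset V'\subset\overline{V'}\subset V$. Map $\gamma$ homeomorphically onto $S^1$, map $X\setminus V'$ to $o$, and extend by Theorem \ref{extend}.

In case (b), identify the plane with $\mathbb C$ and $o$ with $1$. Choose a disk $D$ as above and a larger concentric closed disk $D'$ with $X\cap D'\subset V$. Pick $q\in\partial D\setminus X$. Let $P$ be the image of an essential loop of $X$ lying in the interior of $D$. We use two classical facts about a planar Peano continuum $P$; see \cite[\S61]{kur}. The union of $P$ and its bounded complementary components is an absolute retract, and any two complementary components are separated by a simple closed curve in $P$. By the first fact, some bounded complementary component contains a point $p\notin X$. By the second, some simple closed curve $\gamma\subset P$ separates $p$ from $q$.

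Let $\rho(z)$ be the unit complex number in the direction of $(z-p)/(z-q)$. It has degree $\pm1$ on $\gamma$. Off the segment $[p,q]\subset D$ it omits the value $-1$, so there $\rho=e^{iu}$ for a continuous real function $u$. Choose $\chi:\mathbb C\to[0,1]$ equal to $1$ on a neighborhood of $D$ and to $0$ outside $D'$. Then $V$ carries $S^1$ via the map which is $\rho$ on $X\cap D$ and $e^{i\chi u}$ on $X\setminus D$.
\end{proof}

\begin{lem}\label{collapse}
Let $B$ be a region containing a wild point $x$. Then there are a closed subset $C_0$ of $X$ contained in $B$ and a map $f_0:X\to X$ such that $f_0$ is the identity off $C_0$, $f_0(B)\subset B$, and $f_0$ is constant near $x$.
\end{lem}

\begin{proof}
In case (a), choose open sets with $x\in U'\subset\overline{U'}\subset U\subset\overline U\subset B$. By Theorem \ref{extend}, there is a map $B\to B$ which is the identity on $B\setminus U$ and constant on $\overline{U'}$. Extend it by the identity and put $C_0=\overline U$.

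In case (b), choose a disk $D$ as above so small that $C_0=X\cap D$ is a compact subset of $B$. Then $X\cap\partial D$ is a proper compact subset of $\partial D$, so it lies in a closed arc $J\subset\partial D$. By Theorem \ref{extend}, the inclusion $X\cap\partial D\to B$ extends to a map $e:J\to B$. By the Tietze extension theorem, there is a retraction $r:D\to J$ which is constant near $x$. Let $f_0$ be $er$ on $C_0$ and the identity elsewhere.
\end{proof}

\begin{lem}\label{nerve}
Let $X$ be connected, locally path connected, and one-dimensional. Let $C$ be a region, $\mathcal W$ an open cover of $X$, and $\delta>0$. Then there is a countable family $\mathcal U$ of regions covering $C$, each meeting $C$ and of diameter less than $\delta$, such that:
\begin{enumerate}
\item the union of any two members which meet (or coincide) lies in a member of $\mathcal W$;
\item $\bigcup\mathcal U$ carries $R_m$, where $m$ is the rank of the fundamental group of the intersection graph $N$ of $\mathcal U$.
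\end{enumerate}
\end{lem}

\begin{proof}
Choose a countable, locally finite open cover $\{O_a\}$ of $X$ by sets of diameter less than $\delta$ which star-refines $\mathcal W$ and in which no point belongs to three members. Choose a partition of unity $\{\chi_a\}$ such that the closed support of $\chi_a$ lies in $O_a$. Let $\mathcal V$ be the indexed family of all components of all the sets $O_a$, and let $\mathcal U$ consist of those which meet $C$. Then (1) holds.

For a component $U$ of $O_a$, let $\chi_U$ be $\chi_a$ on $U$ and $0$ elsewhere. This function is continuous and its closed support lies in $U$. These supports form a locally finite family. Indeed, only finitely many indices $a$ matter near a given point. For each of them, the point either lies in one component of $O_a$, which is open, or has a neighborhood missing the support of $\chi_a$. So the functions $\chi_U$ are the barycentric coordinates of a continuous map $\kappa$ from $X$ to the nerve $M$ of $\mathcal V$. This nerve is a graph, and it contains the connected graph $N$.

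Choose a maximal tree in $N$. Let $c:M\to R_m$ collapse to $o$ everything except the open edges of $N$ outside this tree. The support of $c\kappa$ lies in the union of the supports of the $\chi_U$ with $U\in\mathcal U$, and hence in $\bigcup\mathcal U$.

Fix $z\in U_0\in\mathcal U$, and let $U_0,U_1,\dots,U_r=U_0$ be an edge loop in $N$. Choose points $z_l\in U_{l-1}\cap U_l$ for $1\le l\le r$, put $z_0=z_{r+1}=z$, and join $z_l$ to $z_{l+1}$ inside $U_l$. This gives a loop in $\bigcup\mathcal U$. For $1\le l\le r$, the point $\kappa(z_l)$ lies on the closed edge $U_{l-1}U_l$. Also $\kappa(U_l)$ lies in the union of the closed edges at $U_l$, which is a tree. Hence the image of our loop under $\kappa$ is homotopic to the given edge loop, conjugated by the fixed segment from $\kappa(z)$ to $U_0$. Since $c$ maps $\pi_1(N)$ onto $\pi_1(R_m)$, the region $\bigcup\mathcal U$ carries $R_m$ via $c\kappa$.
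\end{proof}

The last lemma is well known.

\begin{lem}\label{meet}
In a one-dimensional space $Y$, the images of two freely homotopic essential loops intersect.
\end{lem}

\begin{proof}
Suppose that $\gamma$ and $\gamma'$ are freely homotopic and have disjoint images. By Theorem \ref{extend}, there is a retraction $r$ of $Y$ onto the image of $\gamma$ which is constant on the image of $\gamma'$. Then $\gamma=r\gamma$ is freely homotopic to the constant loop $r\gamma'$, so it is not essential.
\end{proof}

\end{document}
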